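\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\one}{{\mathbf{1}}}

\numberwithin{equation}{section}

\begin{document}

\title[The first exit time from a punctured torus]{An elementary
evaluation of the moments of the first exit time from a punctured
flat two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Periodic Lorentz gas; first exit time; Kloosterman sums}
\subjclass[2020]{Primary: 11P21; Secondary: 11L05, 37C83, 82C40}

\begin{abstract}
A particle leaves the origin in direction $\omega$ and stops when
it comes within distance $\eps$ of another point of $\Z^2$. Boca,
Gologan and Zaharescu found the asymptotic behavior of the $r$th
moment of the length of its path over any interval of directions.
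After normalization their error is $O(\eps^{1/8-\delta})$, and
$O(\eps^{1/4-\delta})$ when $r=2$. We give a short self-contained
proof, with error $O(\eps^{1/4-\delta})$ for every $r>0$. It works
with the discs directly, and uses neither Weil's bound nor
homogeneous dynamics.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $0<\eps<\frac14$, and center a closed disc of radius $\eps$,
called a {\sl scatterer}, at each nonzero point of $\Z^2$. The
{\sl first exit time} $\tilde{\tau}_\eps(\omega)$ is the least
$\tau>0$ for which $(\tau\cos\omega,\tau\sin\omega)$ lies in a
scatterer. After folding the plane onto the unit square, it becomes
the length of a billiard shot played from a corner of a table with
four corner pockets. The symmetries of the lattice allow us to
assume that $\omega\in[0,\frac{\pi}{4}]$.

Sinai asked how the moments of $\tilde{\tau}_\eps$ behave for small
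$\eps$. The answer, due to Boca, Gologan and Zaharescu
\cite[Theorem 1.1]{BGZ1}, is the next theorem, which they proved
with $\frac18$ in place of $\frac14$ when $r\neq2$.

\begin{thm}\label{T1.1}
Let $r,\delta>0$. Uniformly over the intervals
$I\subseteq[0,\frac{\pi}{4}]$,
\begin{equation*}
\eps^r\int_I\tilde{\tau}_\eps^r(\omega)\,d\omega
=c_r|I|+O_{r,\delta}(\eps^{\frac14-\delta}),
\end{equation*}
where
\begin{equation*}
c_r=\frac{12}{\pi^2}\int_0^{1/2}\left(x(x^{r-1}+(1-x)^{r-1})
+\frac{1-(1-x)^r}{rx(1-x)}-\frac{1-(1-x)^{r+1}}{(r+1)x(1-x)}
\right)dx.
\end{equation*}
\end{thm}

We obtain all the moments at once from the distribution function.
For $0<t<1$ put
\begin{equation}\label{1.1}
p(t)=\frac{12}{\pi^2}\int_0^{\min\{1,\frac{1-t}{t}\}}\ln\frac1y\,dy
=\frac{12}{\pi^2}\cdot\begin{cases}1&\text{if }t\leq\frac12,\\
\frac{1-t}{t}\big(1+\ln\frac{t}{1-t}\big)&\text{if }t>\frac12,
\end{cases}
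\end{equation}
and let $p(t)=0$ elsewhere. This density was found in \cite{BGZ2}.

\begin{thm}\label{T1.2}
Let $\delta>0$. Uniformly over $T\geq0$ and the intervals
$I\subseteq[0,\frac{\pi}{4}]$,
\begin{equation*}
\big|\{\omega\in I\,;\,\eps\tilde{\tau}_\eps(\omega)<T\}\big|
=|I|\int_0^Tp(t)\,dt+O_\delta(\eps^{\frac14-\delta}).
\end{equation*}
\end{thm}

The number $\tilde{R}_\eps(\omega)$ of reflections made by the
billiard shot needs no separate count. An integration by parts
gives \cite[Theorem 1.4]{BGZ1}, again with the exponent $\frac14$.

\begin{cor}\label{C1.3}
With $r$, $\delta$ and $I$ as in Theorem \ref{T1.1},
\begin{equation*}
\eps^r\int_I\tilde{R}_\eps^r(\omega)\,d\omega
=c_r\int_I(\sin\omega+\cos\omega)^r\,d\omega
+O_{r,\delta}(\eps^{\frac14-\delta}).
\end{equation*}
\end{cor}

The proofs in \cite{BGZ1} and \cite{BGZ2} first treat crosses or
vertical segments, through a case analysis of neighboring Farey
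fractions. The resulting sums are cut into small boxes, to which
Weil's bound for Kloosterman sums is applied. Discs are then
compared with segments on many short subintervals of $I$. This
method is still in use, see \cite{DEIZ}. Bykovskii and Ustinov
\cite{BU} generalized and refined these results. Their error term,
quoted here from memory, is $O(\eps^{1/2-\delta})$ and also rests
on Weil's bound. Marklof and Str\"ombergsson \cite{MS1} proved the
existence of the limit law in every dimension by equidistribution
in the space of lattices, and Li \cite{Li} obtained power savings
in that framework. Accordingly, we claim novelty for the proof
only, not for the limit law or the exponent.

Several of our ingredients have precedents. Directions are sorted
by their terminal scatterer in \cite[Section 2]{BGZ2}, where the
counterpart of Lemma \ref{L3.1} for vertical segments is derived
in four cases. The fact that only two lattice points can screen a
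given one is used in \cite{MS2}. Section 2 consists of
Kloosterman's fourth moment argument \cite{Kl}, run for an
arbitrary modulus, and the usual completion of sums.

Two observations make the argument short. First, the exact
condition \eqref{3.3} for a ray to end at the disc around $(q,a)$
is no harder to derive than its analogue for segments, so the
scatterers need not be replaced and $I$ need not be subdivided.
Second, identity \eqref{4.3} writes the measure of these
directions as an integral of products of two monotone factors, one
depending on $a$ and the other on its inverse modulo $q$. Such
products can be summed without cutting into boxes. The whole
saving in the Kloosterman sum thus reaches the final estimate, and
Kloosterman's elementary exponent $\frac34$ is enough.

We take for granted only Dirichlet's approximation theorem, the
bound $d(q)\ll_\delta q^\delta$ for the number of divisors, and
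\begin{equation}\label{1.2}
\sum_{2\leq q<X}\frac{\varphi(q)}{q}=\frac{6X}{\pi^2}
+O\big(\ln(2+X)\big),\qquad X\geq0,
\end{equation}
which follows from $\varphi(q)/q=\sum_{k\mid q}\mu(k)/k$.

\section{Kloosterman sums and monotone weights}

Fix $q\geq2$. We write $e(z)=e^{2\pi iz}$, denote by $\bar{x}$ the
inverse of a unit $x$ modulo $q$, and set
\begin{equation*}
S(m,n)=\sum_{x\in(\Z/q\Z)^\times}e\Big(\frac{mx+n\bar{x}}{q}\Big).
\end{equation*}
All congruences are modulo $q$.

\begin{lem}\label{L2.1}
For all integers $m,n$ one has
$|S(m,n)|^4\leq2\gcd(m,n,q)\,q^3d(q)^3$.
\end{lem}

\begin{proof}
By orthogonality, $\sum_{m,n\bmod q}|S(m,n)|^4=q^2N$, where $N$
counts the quadruples of units with $x+y\equiv z+w$ and
$\bar{x}+\bar{y}\equiv\bar{z}+\bar{w}$. Multiplying the second
congruence by $xyzw$ and eliminating $w$, we find
\begin{equation*}
ABC\equiv0,\qquad\text{where } A=x+y,\quad B=x-z,\quad C=y-z.
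\end{equation*}
Hence $q=q_1q_2q_3$ with $q_1\mid A$, $q_2\mid B$, $q_3\mid C$.
There are at most $d(q)^2$ such factorizations, and each allows
$q^2$ triples $(A,B,C)$ modulo $q$. Since $2x\equiv A+B-C$, a
triple comes from at most two quadruples. Thus $N\leq2q^2d(q)^2$.

For every unit $u$ we have $S(um,\bar{u}n)=S(m,n)$. Let
$k=\gcd(m,n,q)$. If $u$ and $u'$ give the same pair
$(um,\bar{u}n)$, then $(u-u')k\equiv0$, so there are at least
$\varphi(q)/k$ distinct pairs. Therefore
$|S(m,n)|^4\leq kq^2N/\varphi(q)$, and it remains to use
$q/\varphi(q)\leq d(q)$.
\end{proof}

\begin{lem}\label{L2.2}
Let $f,g:[0,q]\to[0,\infty)$ be bounded functions, each monotone
on some interval and zero outside it. For either sign and any
$\delta>0$,
\begin{equation*}
\sum_{\substack{1\leq a,b\leq q\\ab\equiv\pm1}}f(a)g(b)
=\frac{\varphi(q)}{q^2}\int_0^qf\int_0^qg
+O_\delta\big(q^{\frac34+\delta}\|f\|_\infty\|g\|_\infty\big).
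\end{equation*}
\end{lem}

\begin{proof}
We may assume $\|f\|_\infty=\|g\|_\infty=1$. For
$-\frac q2<m\leq\frac q2$ let
$\hat{f}(m)=\frac1q\sum_{a=1}^qf(a)e(-\frac{ma}{q})$. Monotonicity
gives $\hat{f}(0)=\frac1q\int_0^qf+O(\frac1q)$, and partial
summation against a geometric series gives
$\hat{f}(m)\ll(1+|m|)^{-1}$. The same holds for $g$. By Fourier
inversion our sum equals
\begin{equation*}
\sum_{m,n}\hat{f}(m)\hat{g}(n)S(m,\pm n).
\end{equation*}
The term $m=n=0$ is the stated main term up to $O(1)$. In every
other term $m$ or $n$ is nonzero. By Lemma \ref{L2.1} and
symmetry, these terms contribute
\begin{equation*}
\ll q^{\frac34}d(q)\sum_{m=1}^q\frac{\gcd(m,q)}{m}
\sum_{n=0}^q\frac1{1+n}\ll q^{\frac34}d(q)^2\ln^2q.\qedhere
\end{equation*}
\end{proof}

\section{The directions that end at a given scatterer}

For $\omega\in[0,\frac{\pi}{4}]$ put
\begin{equation*}
x=\tan\omega,\qquad\eta=\eps\sqrt{1+x^2}<\tfrac12.
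\end{equation*}
The line of slope $x$ through the origin meets the scatterer at
$(k,l)$ exactly when $|kx-l|\leq\eta$. This excludes $k=0$ and
allows at most one $l$ for each $k$. All points of that scatterer
have abscissa within $\eps$ of $k$. So the trajectory ends at the
scatterer $(q,a)$ for which $|qx-a|\leq\eta$ and $q\geq1$ is
least. Clearly $0\leq a\leq q$, and minimality forces
$\gcd(a,q)=1$. Dirichlet's theorem provides a solution of
$|kx-l|\leq\eta$ with $1\leq k<1/\eta$, whence
\begin{equation}\label{3.1}
q\eta<1.
\end{equation}
The distance $\rho=\rho(\omega)=\sqrt{q^2+a^2}$ to the center of
the terminal scatterer satisfies
\begin{equation}\label{3.2}
|\tilde{\tau}_\eps(\omega)-\rho(\omega)|\leq\eps.
\end{equation}

Let $A_{q,a}$ be the set of $\omega\in[0,\frac{\pi}{4}]$ whose
trajectory ends at the scatterer $(q,a)$. The two sets with $q=1$
have measure $O(\eps)$, and $\eps\rho<1$ on them. The others are
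described as follows.

\begin{lem}\label{L3.1}
Let $0<a<q$ be coprime, $\rho=\sqrt{q^2+a^2}$ and $t=\eps\rho$.
Define $b_\pm\in\{1,\dots,q-1\}$ by $ab_\pm\equiv\mp1\pmod q$. If
$t\geq1$, then $A_{q,a}$ is empty. If $t<1$, it is an interval
containing $\arctan\frac aq$, and
\begin{equation*}
|A_{q,a}|=\frac{\eps}{\rho}\sum_\pm
\min\Big\{1,\frac{q(1-t)}{b_\pm t}\Big\}
+O\Big(\frac{\eps^2}{q}\Big).
\end{equation*}
\end{lem}

\begin{proof}
Fix a sign, and write $b=b_\pm$ and $x=(a\pm h)/q$. Only
$0\leq h\leq1$ needs to be considered, and then $x\in[0,1]$. We
claim that
\begin{equation}\label{3.3}
\omega\in A_{q,a}\quad\Longleftrightarrow\quad
h\leq\eta\ \text{ and }\ q\eta+bh<1.
\end{equation}
In view of \eqref{3.1}, both sides imply $h\leq\eta$ and
$q\eta<1$, so we may assume these inequalities. The ray then meets
the scatterer $(q,a)$, and we must decide whether it also meets a
scatterer $(k,l)$ with $1\leq k<q$. For such a point
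$D=\pm(lq-ka)$ is a nonzero integer, and the condition
$|kx-l|\leq\eta$ reads $|D-kh|\leq q\eta$. Since $0\leq kh<1$ and
$q\eta<1$, this forces $D=1$. Exactly one of the points under
consideration has $D=1$, and its abscissa is $k=b$. The ray misses
that scatterer if and only if $1-bh>q\eta$. This proves
\eqref{3.3}.

Now regard $\eta$ as a function of $h$. As
$|d\eta/dh|\leq\eps/q$, the functions $h-\eta$ and $q\eta+bh$ are
strictly increasing. At $h=0$ the first is negative and the second
equals $t$. Hence \eqref{3.3} has no solution when $t\geq1$. When
$t<1$ its solutions form an interval containing $0$, whose right
endpoint $h^*$ satisfies $h^*=\min\{\eta,(1-q\eta)/b\}$, with
$\eta$ evaluated at $h^*$. On $[0,h^*]$ we have $h\ll\eps$, and so
\begin{equation*}
q\eta=t+O(\eps^2),\qquad
\Big|\frac{d\omega}{dh}\Big|=\frac1{q(1+x^2)}
=\frac{q}{\rho^2}+O\Big(\frac{\eps}{q}\Big).
\end{equation*}
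The corresponding directions therefore have measure
\begin{equation*}
\frac{q}{\rho^2}\min\Big\{\frac tq,\frac{1-t}{b}\Big\}
+O\Big(\frac{\eps^2}{q}\Big).
\end{equation*}
Since $t/\rho^2=\eps/\rho$, adding over the two signs gives the
lemma.
\end{proof}

\section{The distribution and the moments of the first exit time}

We may take $I$ closed. Put $J=\tan I$ and
$M(T)=|\{\omega\in I\,;\,\eps\rho(\omega)<T\}|$. Both theorems
will follow from the estimate
\begin{equation}\label{4.1}
M(T)=|I|\int_0^Tp(t)\,dt+O_\delta(\eps^{\frac14-\delta}),
\end{equation}
uniform in $I$ and $T$. By Section 3, $0<\eps\rho(\omega)<1$ for
every $\omega$, so it is enough to prove it for $0\leq T\leq1$.

The intervals in Lemma \ref{L3.1} are disjoint and have length
$O(\eps)$. At most two of them contain an endpoint of $I$. Each of
the others lies in $I$ if $\frac aq\in J$, and misses $I$
otherwise. The errors in the lemma add up to $O(\eps)$. Thus, with
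$\rho=\sqrt{q^2+a^2}$ and $t=\eps\rho$,
\begin{equation}\label{4.2}
M(T)=\sum_\pm\ \sum_{2\leq q<1/\eps}\
\sum_{\substack{1\leq a,b\leq q\\ab\equiv\mp1\ (\mathrm{mod}\ q)\\
a/q\in J,\ t<T}}\frac{\eps}{\rho}\,
\min\Big\{1,\frac{q(1-t)}{bt}\Big\}+O(\eps).
\end{equation}
We separate $a$ from $b$ by writing
\begin{equation}\label{4.3}
\min\Big\{1,\frac{q(1-t)}{bt}\Big\}
=\frac qb\min\Big\{\frac bq,\frac{1-t}{t}\Big\}
=\int_0^1\one_{\{t<\frac1{1+y}\}}\cdot\frac qb\,\one_{\{b>qy\}}\,dy.
\end{equation}
For given $q$ and sign, $b$ determines $a$. The range $y<\eps$
therefore contributes to \eqref{4.2} only
$\ll\sum_{q<1/\eps}\sum_{b\leq q}\eps^2/b\ll\eps|\ln\eps|$.

Fix a sign and $y\in[\eps,1]$, and set
$L(y)=\min\{T,\frac1{1+y}\}$. The sum over $a$ and $b$ is now the
one in Lemma \ref{L2.2}, with
\begin{equation*}
f(a)=\frac{\eps}{\sqrt{q^2+a^2}}\,
\one_{\{a/q\in J,\ \eps\sqrt{q^2+a^2}<L(y)\}},\qquad
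g(b)=\frac qb\,\one_{\{b>qy\}}.
\end{equation*}
Here $\|f\|_\infty\leq\eps/q$ and $\|g\|_\infty\leq1/y$.
Substituting $a=q\tan\omega$ in the first integral, we get
\begin{equation*}
\int_0^qf=\eps\int_I\one_{\{q<L(y)\cos\omega/\eps\}}
\frac{d\omega}{\cos\omega},\qquad\int_0^qg=q\ln\frac1y.
\end{equation*}
By Lemma \ref{L2.2} and then \eqref{1.2}, the sum over $q$, $a$
and $b$ equals
\begin{equation*}
\begin{split}
\eps\ln\frac1y\int_I\ \sum_{2\leq q<L(y)\cos\omega/\eps}
\frac{\varphi(q)}{q}\,\frac{d\omega}{\cos\omega}
&+O_\delta\bigg(\frac{\eps}{y}\sum_{q<1/\eps}
q^{-\frac14+\delta}\bigg)\\
&=\frac{6|I|}{\pi^2}\,L(y)\ln\frac1y
+O_\delta\Big(\frac{\eps^{\frac14-\delta}}{y}\Big).
\end{split}
\end{equation*}
Integrate over $y\in[\eps,1]$ and add the two signs. Extending the
integral of the main term to $[0,1]$ costs $O(\eps|\ln\eps|)$, so
\begin{equation*}
M(T)=\frac{12|I|}{\pi^2}\int_0^1\min\Big\{T,\frac1{1+y}\Big\}
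\ln\frac1y\,dy+O_\delta\big(\eps^{\frac14-\delta}|\ln\eps|\big).
\end{equation*}
By \eqref{1.1} and Fubini's theorem the main term is
$|I|\int_0^Tp$. As $\delta$ is arbitrary, \eqref{4.1} is proved.

\begin{proof}[Proof of Theorem \ref{T1.2}]
By \eqref{3.2} the measure in question lies between $M(T-\eps^2)$
and $M(T+\eps^2)$. Since $p$ is bounded, \eqref{4.1} gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
From \eqref{3.2} and $1\leq\rho<1/\eps$ we get
$(\eps\tilde{\tau}_\eps)^r=(\eps\rho)^r(1+O_r(\eps))
=(\eps\rho)^r+O_r(\eps)$. Moreover, by \eqref{4.1},
\begin{equation}\label{4.4}
\begin{split}
\int_I(\eps\rho(\omega))^r\,d\omega
&=\int_0^1rT^{r-1}\big(M(1)-M(T)\big)\,dT\\
&=|I|\int_0^1t^rp(t)\,dt+O_\delta(\eps^{\frac14-\delta}).
\end{split}
\end{equation}
It remains to identify the constant. The last two terms in the
integrand of $c_r$ add up to
$\frac1{x(1-x)}\int_{1-x}^1t^{r-1}(1-t)\,dt$, and
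$\int_{1-t}^{1/2}\frac{dx}{x(1-x)}=\ln\frac t{1-t}$. Changing the
order of integration in these terms, and putting $t=1-x$ in the
term $x(1-x)^{r-1}$, we obtain
\begin{equation*}
c_r=\frac{12}{\pi^2}\bigg(\int_0^{1/2}t^r\,dt
+\int_{1/2}^1t^{r-1}(1-t)\Big(1+\ln\frac t{1-t}\Big)dt\bigg)
=\int_0^1t^rp(t)\,dt.\qedhere
\end{equation*}
\end{proof}

The only error above that exceeds $\eps^{1-\delta}$ comes from
Lemma \ref{L2.2}. If Lemma \ref{L2.1} is replaced by the
Weil--Estermann bound
$|S(m,n)|\leq d(q)\gcd(m,n,q)^{1/2}q^{1/2}$ (see \cite{Es}), the
same proof gives the exponent $\frac12-\delta$ throughout.

\section{The moments of the number of reflections}

\begin{proof}[Proof of Corollary \ref{C1.3}]
Put $w(\omega)=\sin\omega+\cos\omega$. Reflections correspond to
crossings of the horizontal and vertical integer lines, so
$\tilde{R}_\eps=\rho w+O(1)$. Hence
$(\eps\tilde{R}_\eps)^r=(\eps\rho)^rw^r+O_r(1/\rho)$. Section 3
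gives $|A_{q,a}|\ll\eps/q$, and therefore
\begin{equation*}
\int_I\frac{d\omega}{\rho(\omega)}\ll
\sum_{q<1/\eps}\ \sum_{a=0}^q\frac{\eps}{q^2}\ll\eps|\ln\eps|.
\end{equation*}
By \eqref{4.4}, the function
$G(\beta)=\int_0^\beta((\eps\rho)^r-c_r)\,d\omega$ is
$O_\delta(\eps^{1/4-\delta})$ uniformly on $[0,\frac{\pi}{4}]$.
Since $w^r$ is $C^1$ there, integration by parts yields
$\int_Iw^r\,dG\ll_{r,\delta}\eps^{1/4-\delta}$, which completes
the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGZ1} F.~P. Boca, R.~N. Gologan and A. Zaharescu,
\emph{The average length of a trajectory in a certain billiard in
a flat two-torus}, New York J. Math. \textbf{9} (2003), 303--330.

\bibitem{BGZ2} F.~P. Boca, R.~N. Gologan and A. Zaharescu,
\emph{The statistics of the trajectory of a certain billiard in a
flat two-torus}, Comm. Math. Phys. \textbf{240} (2003), 53--73.

\bibitem{BU} V.~A. Bykovskii and A.~V. Ustinov, \emph{The
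statistics of particle trajectories in the homogeneous Sinai
problem for a two-dimensional lattice}, Funktsional. Anal. i
Prilozhen. \textbf{42} (2008), no.~3, 10--22.

\bibitem{DEIZ} A. Dong, C. Edsey, S. Iwai and A. Zaharescu,
\emph{Self-intersection points of billiard trajectories in a
square with small pockets}, arXiv:2609.29659.

\bibitem{Es} T. Estermann, \emph{On Kloosterman's sum},
Mathematika \textbf{8} (1961), 83--86.

\bibitem{Kl} H.~D. Kloosterman, \emph{On the representation of
numbers in the form $ax^2+by^2+cz^2+dt^2$}, Acta Math.
\textbf{49} (1926), 407--464.

\bibitem{Li} S. Li, \emph{Asymptotics of the free path length in
the periodic Lorentz gas in the Boltzmann--Grad limit},
arXiv:2401.08158.

\bibitem{MS2} J. Marklof and A. Str\"ombergsson, \emph{Kinetic
transport in the two-dimensional periodic Lorentz gas},
Nonlinearity \textbf{21} (2008), 1413--1422.

\bibitem{MS1} J. Marklof and A. Str\"ombergsson, \emph{The
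distribution of free path lengths in the periodic Lorentz gas and
related lattice point problems}, Ann. of Math. (2) \textbf{172}
(2010), 1949--2033.

\end{thebibliography}

\end{document}
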